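\documentclass[11pt]{article}

\usepackage{amsfonts}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{hyperref}

\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\tr}{tr}

\newcommand{\set}[1]{\left\{#1\right\}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{\textbf{A pigeonhole proof that surfaces almost \\ determine a hyperbolic 3--manifold}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent McReynolds and Reid showed that the surface subgroups of a closed, orientable, hyperbolic 3--manifold determine its commensurability class, and determine the manifold itself up to finitely many possibilities. We give a short proof. Like theirs, it starts from Agol's virtual fibering theorem. The rest is J{\o}rgensen's inequality and the pigeonhole principle.
\end{abstract}

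\section{Introduction}

The length spectrum of a closed hyperbolic manifold records the geometry of the cyclic subgroups of its fundamental group, and it is a classical problem to decide how much of the manifold can be recovered from it. In dimension three one can pose the same problem for surface subgroups. The \emph{surface set} of a closed, orientable, hyperbolic 3--manifold is the collection of these subgroups, taken up to conjugacy in $\PSL(2,\mathbf{C})$ (see \S 2).

The purpose of this article is to give a simple proof of the following result of McReynolds--Reid \cite[Thm 1.1]{MR2}. Its precise form is Theorem \ref{precise}. As usual, two manifolds are called \emph{commensurable} when they have isometric finite covers.

\begin{theorem}[McReynolds--Reid]\label{main}
Let $M$ be a closed, orientable, hyperbolic 3--manifold. The closed, orientable, hyperbolic 3--manifolds whose surface set equals that of $M$ fall into finitely many isometry classes, and each of them is commensurable with $M$.
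\end{theorem}

Earlier results of this kind assumed arithmeticity. The length spectrum determines the commensurability class of an arithmetic hyperbolic 2--manifold by Reid \cite{Re}, and of an arithmetic hyperbolic 3--manifold by Chinburg--Hamilton--Long--Reid \cite{CHLR}. McReynolds--Reid \cite{MR1} proved the analog for totally geodesic surfaces in arithmetic hyperbolic 3--manifolds that contain one. For recent work on which surface groups occur in arithmetic hyperbolic 3--manifolds, see Cheetham-West--Lee--Miller \cite{CLM}.

The only previous proof of Theorem \ref{main} that we know is the one in \cite{MR2}. It begins with a finite cover of $M$ that fibers in infinitely many ways, supplied by Agol \cite{Ag}. Virtual fibers are recognized in a second manifold through the theory of geometrically infinite ends, and commensurability is deduced from their ending laminations, as in Bowditch--Maclachlan--Reid \cite{BMR}. For finiteness, the arithmetic and non-arithmetic cases are separated in order to control volume and injectivity radius, using Borel \cite{Bo} and Margulis \cite{Mar}. A theorem of Soma \cite{So} then makes the virtual fibers embedded, and Souto's computation of the rank of mapping tori \cite{Sou}, applied to two fibers provided by Calegari--Sun--Wang \cite{CSW}, gives a contradiction.

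We keep the first of these steps, the use of many fibrations of a single cover, and need none of the others. Our observation is that the fiber groups of that cover all contain the same two elements $a,b$. By J{\o}rgensen's inequality, only a bounded number of elements of a given compact set can conjugate both $a$ and $b$ into a lattice, and the bound does not depend on the lattice. So if a lattice contains conjugates of enough fiber groups, two of them are conjugated into it by the \emph{same} element. Those two generate a finite index subgroup of $\pi_1(M)$, and both assertions of Theorem \ref{main} follow. The argument also shows that finitely many surfaces of $M$ suffice (Theorem \ref{fibers}). It does not settle the question, raised in \cite{MR2}, of whether the manifolds in question must be isometric.

\section{Notation and Preliminaries}

We write $G=\PSL(2,\mathbf{C})$ and $[x,y]=xyx^{-1}y^{-1}$. In this article, a \emph{lattice} is a discrete, cocompact, torsion-free subgroup of $G$. Thus the closed, orientable, hyperbolic 3--manifolds are the quotients $M=\mathbf{H}^3/\Gamma$ by lattices $\Gamma$. Cocompactness means that $G=K\Gamma$ for some compact set $K\subset G$.

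The \emph{surface set} $\mathrm{S}(M)$ consists of the $G$--conjugacy classes of those subgroups of $\Gamma$ that are isomorphic to the fundamental group of a closed orientable surface of genus at least two. The \emph{full surface spectrum} $\mathcal{S}(M)$ is the same set with multiplicities: each class is weighted by the number of $\Gamma$--conjugacy classes of subgroups of $\Gamma$ that it contains. A \emph{virtual fiber subgroup} of $\Gamma$ is the fundamental group of the (connected) fiber of a fibration of a finite cover of $M$ over the circle. The classes of these subgroups form a subset $\mathrm{S}_{vf}(M)\subset \mathrm{S}(M)$.

We use the following textbook facts (see \cite[Ch 4, 5]{Be}). Every non-trivial element of a lattice is loxodromic, and two such elements with different axes generate a non-elementary group. An element of $G$ that commutes with two loxodromics having different axes is trivial, since it fixes at least three points of the sphere at infinity. Finally, set
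\[ J(x,y)=\left|\tr^2 x-4\right|+\left|\tr [x,y]-2\right|, \]
computed using any lifts of $x,y$ to $\SL(2,\mathbf{C})$. This is a continuous function on $G\times G$ with $J(1,y)=0$. \emph{J{\o}rgensen's inequality} \cite{J} says that $J(x,y)\geq 1$ whenever $\langle x,y\rangle$ is discrete and non-elementary.

The one deep result we need is Agol's theorem \cite[Thm 9.2]{Ag}: $M$ has a finite cover that fibers over the circle, and $\Gamma$ has a finite index subgroup that maps onto a non-abelian free group. We use it in the following form. The perturbation argument in the proof is due to Tischler \cite{Ti} (see also Thurston \cite{Th}).

\begin{theorem}\label{input}
Every lattice $\Gamma$ has a finite index subgroup $\Gamma_0$ and virtual fiber subgroups $\Delta_0,\Delta_1,\Delta_2,\ldots$ such that
\begin{itemize}
\item[(a)] each $\Delta_j$ is a normal subgroup of $\Gamma_0$;
\item[(b)] there are loxodromics $a,b$ with different axes that lie in every $\Delta_j$;
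\item[(c)] $\Delta_i\Delta_j$ has finite index in $\Gamma_0$ whenever $i\neq j$.
\end{itemize}
\end{theorem}

\noindent\textbf{Proof:}~Passing to a common cover of the two covers given by Agol's theorem, we obtain a finite cover $M_0=\mathbf{H}^3/\Gamma_0$ that fibers over the circle and has $b_1(M_0)\geq 2$. The fibration gives a nowhere zero closed 1--form $\omega$ with integer periods. Let $\eta$ be a closed 1--form with integer periods whose class is linearly independent of $[\omega]$. For $n$ large, all of the forms $(n+j)\omega+\eta$ with $j\geq 0$ are nowhere zero. Integrating such a form modulo its group of periods fibers $M_0$ over a circle with connected fiber. The fiber group $\Delta_j$ is the kernel of the period homomorphism $\phi_j\colon\Gamma_0\to\mathbf{Z}$, which gives (a).

Each $\Delta_j$ contains $[\Gamma_0,\Gamma_0]$. For (b), take any $a\neq 1$ in $[\Gamma_0,\Gamma_0]$, and let $b$ be its conjugate by an element of $\Gamma_0$ that does not preserve the axis of $a$. For (c), note that $\phi_i$ and $\phi_j$ are linearly independent, so $\phi_i(\Delta_j)\neq 0$. Hence $\Delta_i\Delta_j=\phi_i^{-1}(\phi_i(\Delta_j))$ has finite index. \qed

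\section{Proof of Theorem \ref{main}}

The following statement contains Theorem \ref{main}, together with its variants \cite[Thms 3.1, 3.2]{MR2}.

\begin{theorem}\label{precise}
Fix a closed, orientable, hyperbolic 3--manifold $M$. Up to isometry, only finitely many closed, orientable, hyperbolic 3--manifolds $N$ satisfy one of
\[ \mathrm{S}(M)=\mathrm{S}(N),\qquad \mathcal{S}(M)=\mathcal{S}(N),\qquad \mathrm{S}_{vf}(M)=\mathrm{S}_{vf}(N), \]
and every such $N$ is commensurable with $M$.
\end{theorem}

Each of the three equalities implies that $\mathrm{S}_{vf}(M)\subset \mathrm{S}(N)$. Theorem \ref{precise} is therefore a consequence of the next result.

\begin{theorem}\label{fibers}
Every lattice $\Gamma$ has a finite list of virtual fiber subgroups $\Delta_0,\ldots,\Delta_m$ with the following property. Up to conjugacy, only finitely many lattices $\Lambda$ contain a $G$--conjugate of each $\Delta_j$, and for every such $\Lambda$ the manifolds $\mathbf{H}^3/\Lambda$ and $\mathbf{H}^3/\Gamma$ are commensurable.
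\end{theorem}

The proof rests on a counting lemma. It is a variation on the familiar fact that a discrete group containing a fixed non-elementary group has no non-trivial elements near the identity. What matters is that the bound does not depend on $\Lambda$.

\begin{lemma}\label{count}
Let $a,b\in G$ be loxodromics with different axes, and let $K\subset G$ be compact. There is an integer $m=m(a,b,K)$ such that, for every lattice $\Lambda$, at most $m$ elements $k\in K$ satisfy
\begin{equation}\label{conj}
kak^{-1}\in\Lambda \quad\textrm{and}\quad kbk^{-1}\in\Lambda.
\end{equation}
\end{lemma}

\noindent\textbf{Proof:}~By continuity, the identity of $G$ has a neighborhood $U$ such that
\[ J([u,x],y)<1 \quad\textrm{for all } u\in U \textrm{ and all } x,y\in\set{a,b}. \]
Choose an open neighborhood $V$ of the identity with $V^{-1}V\subset U$, and cover $K$ by finitely many translates $gV$. Let $m$ be the number of translates. We show that each of them contains at most one solution of \eqref{conj}.

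Suppose that $k,k'\in gV$ are solutions, and put $u=k^{-1}k'\in U$. The lattice $k^{-1}\Lambda k$ contains $a$, $b$, $uau^{-1}$ and $ubu^{-1}$. So for $x\in\set{a,b}$ it contains $c=[u,x]$. If $c\neq 1$, then the axis of $c$ differs from the axis of some $y\in\set{a,b}$. The group $\langle c,y\rangle$ is then discrete and non-elementary while $J(c,y)<1$, contrary to J{\o}rgensen's inequality. Hence $u$ commutes with both $a$ and $b$, so $u=1$ and $k=k'$. \qed

\medskip

\noindent\textbf{Proof of Theorem \ref{fibers}:}~Take $\Gamma_0$, the groups $\Delta_j$, and $a,b$ from Theorem \ref{input}. Choose a compact set $K$ with $G=K\Gamma_0$, and let $m=m(a,b,K)$. We claim that the list $\Delta_0,\ldots,\Delta_m$ has the required property.

Let $\Lambda$ be a lattice with $g_j\Delta_jg_j^{-1}\subset\Lambda$ for some $g_0,\ldots,g_m\in G$. Write $g_j=k_j\gamma_j$ with $k_j\in K$ and $\gamma_j\in\Gamma_0$. Since $\Delta_j$ is normal in $\Gamma_0$, we have $k_j\Delta_jk_j^{-1}\subset\Lambda$. Since $a,b\in\Delta_j$, each of $k_0,\ldots,k_m$ satisfies \eqref{conj}. By Lemma \ref{count}, two of these $m+1$ elements coincide, say $k_i=k_j=k$ with $i<j$. Therefore
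\begin{equation}\label{contain}
\Delta_i\Delta_j\subset k^{-1}\Lambda k.
\end{equation}
By Theorem \ref{input} (c), the group $\Delta_i\Delta_j$ has finite index in $\Gamma$, and so is a lattice. The closed manifold $\mathbf{H}^3/\Delta_i\Delta_j$ covers both $\mathbf{H}^3/\Gamma$ and $\mathbf{H}^3/\Lambda$, which proves commensurability.

Moreover, \eqref{contain} says that a conjugate of $\Lambda$ contains one of the finitely many lattices $\Delta_i\Delta_j$ with $0\leq i<j\leq m$. Finiteness thus follows from the next lemma. It is a special case of a classical theorem of Wang \cite{W}, and we include a proof since Lemma \ref{count} gives one quickly.

\begin{lemma}\label{over}
A lattice $L$ is contained in only finitely many lattices.
\end{lemma}

\noindent\textbf{Proof:}~Choose loxodromics $x,y\in L$ with different axes and a compact set $C$ with $G=CL$. Put $d=m(x,y,C)$ and $q=d!$. By Lemma \ref{count}, the set
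\[ E=\set{k\in C~:~kx^qk^{-1}\in L \textrm{ and } ky^qk^{-1}\in L} \]
is finite. If $\Lambda$ is a lattice containing $L$, then $\Lambda=(\Lambda\cap C)L$. Every element of $\Lambda\cap C$ conjugates $x$ and $y$ into $\Lambda$, so Lemma \ref{count} gives $[\Lambda:L]\leq|\Lambda\cap C|\leq d$. It follows that the $q$th power of every element of $\Lambda$ lies in $L$. Applying this to $kxk^{-1}$ and $kyk^{-1}$ for $k\in\Lambda\cap C$, we see that $\Lambda\cap C\subset E$. So $\Lambda$ is determined by a subset of the finite set $E$. \qed

\medskip

This completes the proof of Theorem \ref{fibers}, and hence of Theorems \ref{precise} and \ref{main}. \qed

\bigskip

\noindent\textbf{Remarks:}~(1)~All that we took from Agol's work is the existence of a fibered finite cover with $b_1\geq 2$. This input cannot be avoided, because the assertion about $\mathrm{S}_{vf}$ in Theorem \ref{precise} implies it. Indeed, if $M$ had no fibered finite cover, then $\mathrm{S}_{vf}$ would be empty for all of its finite covers, and these have unbounded volume. So we may pass to a cover and suppose that $M$ fibers, with fiber group $\Delta$. If every finite cover of $M$ had $b_1=1$, then the virtual fiber subgroups of $\Gamma$ would be exactly the groups $\Delta\cap\Gamma'$ with $\Gamma'$ of finite index in $\Gamma$. The infinitely many cyclic covers of $M$ dual to the fiber would then all have the same set $\mathrm{S}_{vf}$.

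\medskip

\noindent (2)~Following \cite{MR2}, we have compared surface groups up to conjugacy in $G$. Theorem \ref{fibers} remains true if orientation-reversing conjugations are allowed, provided that one uses $2m+1$ fibers. After possibly replacing $\Lambda$ by its mirror image, $m+1$ of these are conjugated into $\Lambda$ by elements of $G$, and the same proof applies.

\end{document}
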